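\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MX}{\mathcal{M}_X^+}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bc}{\mathbf{c}}
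\newcommand{\bt}{\mathbf{t}}
\newcommand{\Bcs}{B_{\mathbf{c},\mathbf{s}}}
\newcommand{\hw}{\operatorname{ht}_{\circ}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}

\title[All flat relations for quantum symmetric pair coideals]{All flat deformations of the defining relations for quantum symmetric pair coideals of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum symmetric pair coideal subalgebra of $U_q(\g)$ is presented by inhomogeneous $q$-Serre relations, whose lower order terms were computed by De Clercq and by Kolb and Yakimov. We determine all lower order terms that can be added to the homogeneous relations without making the algebra smaller. The classification covers every admissible pair, with arbitrary black nodes, for every indecomposable symmetrizable Kac-Moody algebra not of type $A_1$, $A_2$ or $B_2$. Outside two series, the known relations are the only possible ones. For the Satake diagrams of $\mathfrak{so}(1,N)$ and $\mathfrak{su}(1,N)$ they belong to a family with infinitely many parameters, which we construct and prove to be complete.
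\end{abstract}

\maketitle

\section{Introduction}

The fixed points of an involution of a Lie algebra $\g$ are quantized by a coideal subalgebra $\Bcs$ of $U_q(\g)$. These quantum symmetric pair coideal subalgebras were constructed by Letzter for semisimple $\g$ \cite{Le99,Le03}, and by Kolb for involutions of the second kind of symmetrizable Kac-Moody algebras \cite{Ko14}. They depend on an admissible pair $(X,\tau)$, consisting of a set $X$ of black nodes and a diagram involution $\tau$.

Kolb showed that $\Bcs$ has a presentation whose only complicated relations are
\begin{equation}\label{eq:serre}
F_{ij}(B_i,B_j):=\sum_{m=0}^{1-a_{ij}}(-1)^m\begin{bmatrix}1-a_{ij}\\ m\end{bmatrix}_{q_i}B_i^{1-a_{ij}-m}B_jB_i^m=C_{ij}(\bc),
\end{equation}
where $C_{ij}(\bc)$ has lower degree. After partial results in \cite{Le03,Ko14,BK15} and the solution for $X=\emptyset$ by Chen, Lu and Wang \cite{CLW}, De Clercq computed $C_{ij}(\bc)$ for all admissible pairs \cite{DC}. Her most involved formulas are those in which $j$ is black. Expressions in terms of orthogonal polynomials were then found by Casper, Kolb and Yakimov \cite{CKY} and, for all generalized Satake diagrams, by Kolb and Yakimov \cite{KY21}. Higher order relations are treated in \cite{CLLW}.

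If all $C_{ij}(\bc)$ are replaced by zero, one obtains a graded algebra $\cA$, called the quantum horospherical subalgebra in \cite{KY26}. The algebra $\Bcs$ is a filtered deformation of $\cA$, that is, it has a basis of the same monomials. The works above thus exhibit certain lower order terms which are compatible with this basis. In this paper we find all of them. We allow arbitrary lower order terms in all relations of $\cA$, including those between the $B_i$ and the generators attached to black nodes. We do not assume a coideal structure or an embedding in $U_q(\g)$.

Let $\g$ be indecomposable and not of type $A_1$, $A_2$ or $B_2$. The answer has two parts.
\begin{enumerate}[(1)]
\item Suppose that $(X,\tau)$ is not the Satake diagram of $\mathfrak{so}(1,N)$ or $\mathfrak{su}(1,N)$. Then every filtered deformation of $\cA$ has unique generators $B_i$ for which it is presented by the relations of \cite{DC}, with a unique $\bc$, and every $\bc$ occurs (Theorem \ref{thm:rigid}). The presentation theorem thereby becomes an equivalence: all its structure constants are forced by the size of the algebra.
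\item For $\mathfrak{so}(1,N)$ and $\mathfrak{su}(1,N)$ this is false. The deformations are parametrized by an infinite-dimensional vector space, for which we give a basis (Theorem \ref{thm:exceptional}). The known relations account for one or two dimensions of it.
\end{enumerate}
We make no claim in the three excluded types. Among them, the only admissible pair with both black and white nodes is that of $\mathfrak{so}(1,4)$.

The closest earlier work on this converse problem concerns the algebra $U_q^-(\g)$, where no black nodes are present. Xu and Yang classified its PBW deformations in types $A_2$ and $B_2$ \cite{XY}, and Launois, Lopes and Oppong computed its derivations in finite type \cite{LLO}. The algebras in (2) resemble the infinitesimal Hecke algebras of \cite{EGG,Ts}, which also have infinitely many parameters.

Following \cite{Ge,BG}, we control deformations by Hochschild cohomology in negative degrees. By the Hopf algebra argument of \cite{GK} and the description of the adjoint action in \cite{JL}, twisted Hochschild cohomology of $U_q^-(\g)$ consists of extensions between lowest and highest weight modules. We iterate Arkhipov's twisting functors \cite{Ark,AS} to show that, up to cohomological degree two, these extensions all come from finite-dimensional modules. Black nodes are handled by degenerating $\cA$ to a tensor product and comparing central characters. The remaining classes are indexed by dominant weights subject to one inequality, and the two series are exactly the cases of finite type in which nonzero weights survive.

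Section \ref{sec:def} recalls the known relations and reduces the classification to a statement about cocycles. Section \ref{sec:coh} contains the representation theory. The two parts of the classification are proved in Sections \ref{sec:rigid} and \ref{sec:exc}.

\section{Deformations of the homogeneous relations}\label{sec:def}

Let $\K$ be an algebraically closed field of characteristic $0$, let $q$ be an indeterminate and $\F=\K(q)$. Throughout, $(a_{ij})_{i,j\in I}$ is an indecomposable symmetrizable generalized Cartan matrix, \emph{not of type $A_1$, $A_2$ or $B_2$}. The root lattice $Q$ carries the form $(\alpha_i,\alpha_j)=d_ia_{ij}$, with radical $Q_0$. We put $q_i=q^{d_i}$ and write $h_i$ for the simple coroots. The Weyl group $W$ has the dot action $s_i\cdot\lambda=s_i\lambda-\alpha_i$.

Let $U=U_q(\g')=U^-U^0U^+$ be the quantized enveloping algebra with generators $E_i$, $F_i$ and $K_\beta$, $\beta\in Q$, and with
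\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
We write $\omega$ for the Chevalley involution, $T_i$ for Lusztig's automorphisms and $|x|$ for the weight of a homogeneous element.

Fix an admissible pair $(X,\tau)$ \cite[Definition 2.3]{Ko14} with $X\neq I$. In particular $X$ is of finite type, and $\tau$ acts on $X$ as $-w_X$, where $w_X$ is the longest element of $W_X$. The nodes in $I_\circ=I\setminus X$ are called white, and $\hw(\lambda)$ is the sum of the coefficients of the white simple roots in $\lambda$. Put $\Theta=-w_X\tau$. The lattice $Q^\Theta$ is generated by the root lattice $Q_X$ of $X$ and the elements $\alpha_{\tau(i)}-\alpha_i$. Let $\T$ be the span of the $K_\beta$ with $\beta\in Q^\Theta$, and let $\T_0$ be the span of those with $\beta\in Q^\Theta\cap Q_0$. One has $\T_0=\F$ if the Cartan matrix is invertible or affine, or if $\tau$ fixes all white nodes. Let $\MX$ be the algebra generated by the $E_j$ with $j\in X$.

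\subsection{The known relations}

Let $\cF$ be the algebra generated by $\T$, the $F_i$ with $i\in I$ and the $E_j$ with $j\in X$, subject only to $K_\beta xK_\beta^{-1}=q^{(\beta,|x|)}x$. Let $\sR\subset\cF$ be the finite set of elements
\[
S_{ik}=F_{ik}(F_i,F_k),\qquad [E_j,F_i]-\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}},\qquad F_{jl}(E_j,E_l),
\]
where $i\neq k\in I$ and $j,l\in X$, $j\neq l$. Let $\cI$ be the ideal they generate. Then $\cA=\cF/\cI$ is the subalgebra $U^-\otimes\MX\otimes\T$ of $U$. The \emph{degree} of $x$ is $-\hw|x|$, the number of white factors $F_i$ in $x$. Let $\cH$ be the degree zero part of $\cA$.

\begin{definition}
A \emph{deformation} of $\cA$ is an algebra $\cB$ with an exhaustive filtration $0=\cB_{-1}\subset\cB_0\subset\cB_1\subset\cdots$ and an isomorphism of graded algebras $\gr\cB\cong\cA$. An isomorphism of deformations is a filtered algebra isomorphism inducing the identity on $\cA$.
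\end{definition}

Fix monomials in $\cF$ which give a basis of $U^-\otimes\MX\otimes\T$ adapted to this decomposition, and call them \emph{normal}. If each $r'$ is obtained from $r\in\sR$ by adding terms of lower degree, the normal monomials span $\cF/(r':r\in\sR)$. This quotient is a deformation precisely when they remain linearly independent.

\begin{known}[{\cite[Proposition 6.2, Theorem 7.1]{Ko14}}]\label{thm:kolb}
For the parameters allowed in \cite{Ko14}, in particular for $\mathbf s=0$ and $c_i=c_{\tau(i)}\in\F^\times$, the map $F_i\mapsto B_i$ identifies $\Bcs$ with the quotient $\cB_\bc$ of $\cF$ by the relations $\sR$, with $S_{ij}$ replaced by $S_{ij}-C_{ij}(\bc)$. The normal monomials form a basis.
\end{known}

We need only the following features of the explicit formulas. They involve nonzero elements $\cZ_i\in\MX K_{\tau(i)}K_i^{-1}$ of weight $w_X\alpha_i-\alpha_i$, and elements $\mathcal W_{ij}\in\MX$ of weight $|\cZ_i|-\alpha_j$.

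\begin{known}[{\cite[Theorem 7.3]{Ko14}, \cite[Theorem 3.6]{BK15}, \cite[Theorems 3.13, 3.19, 4.7]{DC}}]\label{thm:shape}
Each $C_{ij}(\bc)$ is a polynomial in $\bc$ without constant term. The coefficient of a monomial of degree $n$ has degree $\deg S_{ij}-2n$. Moreover:
\begin{enumerate}[(a)]
\item $C_{ij}(\bc)=0$ if $i\in X$ or $\tau(i)\notin\{i,j\}$.
\item If $i\in I_\circ$ and $\tau(i)=j$, then $C_{ij}(\bc)=B_i^{-a_{ij}}(u\,c_i\cZ_i+u'c_j\cZ_j)$ with $u,u'\in\F^\times$.
\item If $i=\tau(i)\in I_\circ$, then $C_{ij}(\bc)$ involves only $c_i$, $B_i$, $B_j$, $\cZ_i$ and, for $j\in X$, the element $\mathcal W_{ij}K_j$. For $a=-a_{ij}>0$ the coefficient of $c_i$ has the form
\[
\sum_{m+m'=a-1}\ \sum_{t=0}^1\rho_{m,m',t}\,\cZ_i^tB_i^mB_jB_i^{m'}\cZ_i^{1-t}+\sigma\,\mathcal W_{ij}K_jB_i^{a-1},
\]
with the last term absent for white $j$, and $\sum_t\rho_{0,a-1,t}=\pm q_i\sum_{0\le k<a/2}[a-2k]_{q_i}^2\neq0$.
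\end{enumerate}
\end{known}

For black $j$, the last formula uses that the constants $\rho_{m,m',t}$ of \cite[Corollary 3.14]{DC} sum over $t$ to the constants $\rho_{m,m'}$ for white $j$. This is immediate from their definition.

\begin{proposition}\label{prop:flat}
For every $\bc\in\T_0^{I_\circ}$ the relations of Theorem \ref{thm:kolb} define a deformation $\cB_\bc$ of $\cA$.
\end{proposition}

\begin{proof}
Take indeterminates $\bt=(t_i)_{i\in I_\circ}$, and apply Theorem \ref{thm:kolb} over the algebraic closure of $\K(\bt)$ with $c_i=\sqrt{t_i}\sqrt{t_{\tau(i)}}$. Consider the automorphism of $\cF$ which multiplies $K_{\tau(i)}K_i^{-1}$ by $\sqrt{t_i}/\sqrt{t_{\tau(i)}}$ for white $i$, and fixes all $F_i$ and all $E_j,K_j$ with $j\in X$. By Theorem \ref{thm:shape} it carries the relations for $\bc$ to those for $\bt$. Hence the normal monomials form an $\F[\bt]$-basis of the algebra defined over $\F[\bt]$ by the latter relations. This algebra is therefore free over its central subalgebra $\T_0[\bt]$, with a basis of normal monomials, and we may substitute $t_i\mapsto c_i\in\T_0$.
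\end{proof}

\subsection{Cocycles}

A \emph{cocycle} is a map of $\cF$-bimodules $\phi:\cI\to\cA$. It is a \emph{coboundary} if it is the restriction of a derivation $D:\cF\to\cA$ vanishing on $\T$. Since $\sR$ is finite, each cocycle is a finite sum of homogeneous ones. A nonzero cocycle which raises weights by $\gamma$ has degree $-\hw\gamma$, and conjugation by $\T$ shows that $\gamma\perp Q^\Theta$. There are no nonzero coboundaries of degree $\le-2$, because $\cF$ is generated in degrees $0$ and $1$.

A \emph{frame} of a deformation $\cB$ is a homomorphism $\pi:\cF\to\cB$ which is the canonical map to $\cH=\cB_0$ in degree zero, and sends each white $F_i$ to a lift $B_i\in\cB_1$ of $F_i$.

\begin{lemma}\label{lem:compare}
Let $\cF/(r':r\in\sR)$ be a deformation. Let $\pi$ be a frame of a deformation $\cB$, with $\pi(r')\in\cB_{\deg r-d}$ for all $r\in\sR$. Then $r\mapsto\pi(r')\bmod\cB_{\deg r-d-1}$ extends to a cocycle of degree $-d$.
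\end{lemma}

\begin{proof}
Suppose that $\sum arb=0$ in $\cF$, all terms having degree $n$. Then $\sum ar'b$ has degree $<n$ and lies in the ideal generated by the $r'$. The top degree part of any element of this ideal lies in $\cI$. By induction on the degree, $\sum ar'b$ is thus a sum of products $a'r'b'$ with $\deg a'+\deg r+\deg b'<n$. So $\pi$ maps it into $\cB_{n-d-1}$.
\end{proof}

Applying this to $r'=r$ and $\cB=\cB_\bc$, we see that the coefficients of $c_i$ in the polynomials $C_{kl}(\bc)$ define a cocycle $\phi_i$ of degree $-2$.

\begin{proposition}\label{prop:criterion}
Assume the following.
\begin{enumerate}[(i)]
\item $\cA$ has no nonzero derivation of degree $-1$.
\item In the space of cocycles of negative degree, the coboundaries have a complement $\Phi=\Phi_1\oplus\Phi_2$ with $\Phi_d$ of degree $-d$.
\item For each $\phi\in\Phi$ there is a deformation $\cB_\phi=\cF/(r_\phi:r\in\sR)$ with $r_\phi\equiv r-\tilde\phi(r)$ modulo terms of degree $\le\deg r-3$. Here $\tilde\phi(r)\in\cF$ is a preimage of $\phi(r)$, chosen linearly in $\phi$ and compatibly with degrees.
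\end{enumerate}
Then every deformation of $\cA$ is isomorphic to $\cB_\phi$ for a unique $\phi\in\Phi$, and the isomorphism is unique.
\end{proposition}

\begin{proof}
We first show that a deformation $\cB$ has a frame. For a lift $b$ of $F_i$, conjugation by the finitely generated group $Q^\Theta$ acts locally finitely on $\F b+\cH$. So we can choose the lift $B_i$ in a generalized eigenspace. Then $\cB$ is the sum of the generalized eigenspaces, and these form an algebra grading. The unipotent part $u_\beta$ of conjugation by $K_\beta$ is therefore an automorphism of $\cB$. It is trivial on $\gr\cB$, so $u_\beta-1$ induces a derivation of $\cA$ of degree $-1$. By (i) we get $u_\beta(B_i)=B_i$, and the $B_i$ define a frame $\pi$.

Lemma \ref{lem:compare} with $r'=r$ and $d=1$ gives a cocycle, which we write as $\phi^{(1)}+D|_\cI$ with $\phi^{(1)}\in\Phi_1$. After replacing $B_i$ by $B_i-D(F_i)$, the lemma applies to $r'=r_{\phi^{(1)}}$ and $d=2$. It gives a cocycle $\phi^{(2)}\in\Phi_2$. For $\phi=\phi^{(1)}+\phi^{(2)}$ the lemma now applies to $r'=r_\phi$ and $d=3$. All cocycles of degree $\le-3$ vanish by (ii), so induction on $d$ gives $\pi(r_\phi)=0$. The resulting map $\cB_\phi\to\cB$ induces the identity on $\cA$ and is thus an isomorphism.

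An isomorphism $\cB_\phi\cong\cB_\psi$ gives two frames of one deformation. They differ on the generators by a derivation $D$ of degree $-1$, and $D|_\cI=\pm(\phi^{(1)}-\psi^{(1)})$. By (ii) both sides vanish, and then $D=0$ by (i). The frames coincide, whence $\phi^{(2)}=\psi^{(2)}$.
\end{proof}

\subsection{Cocycles as extension classes}

Let $\mathcal D$ be the category of $Q$-graded $\cA$-bimodules in which $K_\beta yK_\beta^{-1}=q^{(\beta,|y|)}y$ for $\beta\in Q^\Theta$. Write $Y[\gamma]_\nu=Y_{\nu+\gamma}$. For $\gamma\in Q$ orthogonal to $Q^\Theta$ put
\[
\HH^k(\cA)_\gamma=\Ext^k_{\mathcal D}(\cA,\cA[\gamma]).
\]
This is Hochschild cohomology relative to $\T$, since the relative bar resolution is projective in $\mathcal D$. Let $G\subset\cF$ be the $\T$-span of the generators $F_i,E_j$. We have the standard exact sequence
\begin{equation}\label{eq:standard}
0\to\cI/\cI^2\to\cA\otimes_\T G\otimes_\T\cA\to\cA\otimes_\T\cA\to\cA\to0 .
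\end{equation}
It identifies $\HH^2(\cA)$ with cocycles modulo coboundaries. In negative degree it identifies $\HH^1(\cA)$ with the derivations of $\cA$.

Let $P=U^-U^0\MX$, a Hopf subalgebra of $U$. All $P$-modules are graded by weights, with $K_\beta$ acting on weight $\nu$ by $q^{(\beta,\nu)}$.

\begin{lemma}\label{lem:adjoint}
Every $Y\in\mathcal D$ is a $P$-module $Y^{\ad}$ under
\[
\ad(F_i)y=F_iy-q^{-(\alpha_i,|y|)}yF_i,\qquad \ad(E_j)y=[E_j,y]K_j^{-1},
\]
and $\Ext^k_{\mathcal D}(\cA,Y)\cong\Ext^k_P(\F,Y^{\ad})$. The same holds with $(\cA,\T,P)$ replaced by $(U^-,\F,U^-U^0)$, and the two isomorphisms are compatible with restriction.
\end{lemma}

\begin{proof}
The formulas express the action $\ad(x)y=x_{(2)}yS^{-1}(x_{(1)})$ on the $P$-bimodule $Y\otimes_\T U^0$, and they show that it preserves $Y$. Since $\Delta(\cA)\subset\cA\otimes P$, a $P$-module $N$ gives an object $N\otimes\cA$ of $\mathcal D$, with $a(n\otimes b)c=a_{(2)}n\otimes a_{(1)}bc$. For a graded linear map $f:N\to Y$, the map $n\otimes b\mapsto f(n)b$ commutes with left multiplication by $F_i$ and $E_j$ if and only if $f$ is $P$-linear into $Y^{\ad}$. We thus have an adjoint pair of exact functors, and the left adjoint sends $\F$ to $\cA$. The resulting isomorphism applies $(\cdot)^{\ad}$ to an extension and pulls it back along $\F\to\cA^{\ad}$, $1\mapsto1$. This commutes with restriction.
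\end{proof}

\section{Cohomology of highest weight modules}\label{sec:coh}

When working with $U$-modules we adjoin $q^{1/2}$ to $\F$. This does not affect dimensions of cohomology groups. All modules are weight modules graded by $\frac12Q$, and $\Ext$ refers to this category.

Let $\cO$ be the subcategory of locally $U^+$-finite modules. These are the modules whose finitely generated submodules have weights bounded above. The category $\cO$ is closed under subquotients, extensions and direct limits. Its integrable objects are direct sums of simple highest weight modules \cite[Theorem 6.2.2]{Lu}. A module is \emph{$i$-integrable} if $E_i$ and $F_i$ act locally nilpotently.

Let $N^\vee$ be the graded dual of $N$, defined by the anti-involution which fixes $U^0$ and exchanges $E_i$ and $F_i$. Then $\Ext^k(N,N'^\vee)\cong\Ext^k(N',N^\vee)$. We write $M(\lambda)$, $L(\lambda)$ and $\nabla(\lambda)=M(\lambda)^\vee$ for the Verma, simple and dual Verma modules. The twist of $N$ by $\omega$ is denoted $N^\omega$.

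\begin{known}[{\cite[Section 3]{HK}}]\label{thm:bgg}
For dominant integral $\lambda_0$, the module $L(\lambda_0)$ has a resolution with terms $\bigoplus_{\ell(w)=k}M(w\cdot\lambda_0)$. The components of the differential are, up to sign, the embeddings of Verma modules attached to the covering relations of the Bruhat order.
\end{known}

As $\nabla(\lambda)$ is cofree over $U^+$, the group $\Ext^k(M(\nu),\nabla(\lambda))$ is $\F$ for $(k,\nu)=(0,\lambda)$ and zero otherwise. Hence, for dominant integral $\lambda_0$,
\begin{equation}\label{eq:kostant}
\dim\Ext^k(L(\lambda_0),\nabla(\lambda))=\begin{cases}1&\text{if }\lambda=x\cdot\lambda_0\text{ with }\ell(x)=k,\\0&\text{otherwise.}\end{cases}
\end{equation}

For a graded $U^-$-module $N$, let $H^k(N,\mu)$ be the $k$-th extension group of graded $U^-$-modules from the one-dimensional module of weight $-\mu$ to $N$. If $N$ is a $U$-module, then $H^k(N,\mu)=\Ext^k(M(\mu)^\omega,N)$. By Theorem \ref{thm:bgg} with $\lambda_0=0$, these groups are the cohomology of a complex with terms
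\begin{equation}\label{eq:cochains}
\bigoplus_{\ell(w)=k}N_{w\cdot0-\mu}.
\end{equation}
In particular they commute with direct sums.

\begin{remark}\label{rem:resolution}
The functor $N\mapsto N\otimes U^-$ of Lemma \ref{lem:adjoint} turns the resolution of $L(0)$ into a resolution of $U^-$ by finitely generated free bimodules. It begins as in \eqref{eq:standard}, and for weight reasons the generators with $\ell(w)=2$ map to nonzero multiples of the $S_{ij}$. So the entries of a $2$-cocycle of \eqref{eq:cochains} are, up to scalars, the values on the $S_{ij}$ of the corresponding bimodule map.
\end{remark}

\begin{lemma}\label{lem:nabla}
Let $\beta,\gamma\in Q$, and define $\lambda,\mu$ by $\lambda-\mu=\beta$ and $\lambda+\mu=-\gamma$. Then $\HH^k(U^-,U^-K_\beta)_\gamma\cong H^k(\nabla(\lambda),\mu)$. The same holds for the subalgebra generated by $U^0$ and the $E_j,F_j$ with $j\in X$, in place of $U$.
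\end{lemma}

\begin{proof}
Identify $(U^-K_\beta[\gamma])^{\ad}$ with $U^-$. The action becomes
\begin{equation}\label{eq:action}
F_k\cdot y=F_ky-q^{-(\alpha_k,|y|+2\lambda)}yF_k .
\end{equation}
Give $y$ the new weight $|y|+\lambda$, so that the old weight $0$ becomes $-\mu$. By Lemma \ref{lem:adjoint} it remains to identify this $U^-$-module with $\nabla(\lambda)$.

Define $\partial_i$ by $\partial_iF_k=\delta_{ik}$ and $\partial_i(ab)=\partial_i(a)b+q^{-(\alpha_i,|a|)}a\,\partial_i(b)$. These operators satisfy the Serre relations, and their common kernel is $\F$ \cite[1.2.13, 1.2.15, 33.1.5]{Lu}. Let $K_i$ act through the new weights. Then \eqref{eq:action} gives the operator identity
\[
\partial_iF_k-q^{(\alpha_i,\alpha_k)}F_k\partial_i=\delta_{ik}(1-K_i^{-2}).
\]
So $E_i=K_i\partial_i/(q_i-q_i^{-1})$ extends \eqref{eq:action} to an action of $U$, in which only the scalars are killed by all $E_i$. The canonical map to $\nabla(\lambda)$ is therefore injective. It is bijective because the characters agree.
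\end{proof}

\subsection{Localization}

By the Serre relations, the powers of $F_i$ form an Ore set in $U$. The same then holds for the image $f$ of $F_i$ under any product of $\omega$ and the $T_j$.

\begin{lemma}\label{lem:ore}
If such an $f$ acts locally nilpotently on $N'$ and bijectively on $N$, then $\Ext^*(N',N)=0$.
\end{lemma}

\begin{proof}
Localization and restriction are adjoint exact functors. So these groups are the extension groups of $U[f^{-1}]$-modules from $N'[f^{-1}]=0$ to $N$.
\end{proof}

Let $\kappa_iN$ and $\chi_iN$ be the kernel and the cokernel of $N\to N[F_i^{-1}]$, both twisted by $T_i$. The twist applies $s_i$ to the weights.

\begin{lemma}\label{lem:twist}
Let $N\in\cO$.
\begin{enumerate}[(a)]
\item $\kappa_iN$ lies in $\cO$ and is $i$-integrable. It is $j$-integrable if $N$ is.
\item $\chi_iN$ lies in $\cO$. It vanishes if $N$ is $i$-integrable.
\item If $\mu(h_i)$ is an integer $\ge-1$, then $\chi_iM(\mu)\cong M(s_i\cdot\mu)$.
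\end{enumerate}
\end{lemma}

\begin{proof}
A module in $\cO$ is $j$-integrable if and only if the weights of each finitely generated submodule are $s_j$-stable. The kernel of $N\to N[F_i^{-1}]$ is $i$-integrable, so the twist does not change the weights of its submodules. This proves (a).

The character of $M(\mu)$ is $e^\mu(1-e^{-\alpha_i})^{-1}\Pi$ with $s_i\Pi=\Pi$, and $M(\mu)$ is free over $\F[F_i]$. The cokernel therefore has character $e^{\mu+\alpha_i}(1-e^{\alpha_i})^{-1}\Pi$. So $\chi_iM(\mu)$ has the character of $M(s_i\cdot\mu)$ and lies in $\cO$. Any $N\in\cO$ is a direct limit of modules with finite filtrations by quotients of Verma modules. Since $\chi_i$ is right exact and commutes with direct limits, $\chi_iN\in\cO$. If $N$ is $i$-integrable then $N[F_i^{-1}]=0$. This proves (b).

In (c), let $v$ be the highest weight vector. For $n\le-1$ we have $E_iF_i^nv=[n]_{q_i}[\mu(h_i)-n+1]_{q_i}F_i^{n-1}v\neq0$. So $F_i^{-1}v$ generates the cokernel. After twisting it has the highest weight $s_i\cdot\mu$, and the equality of characters finishes the proof.
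\end{proof}

The next step is the one which requires the exclusion of $A_1$, $A_2$ and $B_2$.

\begin{proposition}\label{prop:complex}
For $N\in\cO$ there is a bounded complex $C$ in nonnegative degrees, with a map $C\to N$, such that:
\begin{enumerate}[(i)]
\item $\Ext^*(N',C)\to\Ext^*(N',N)$ is bijective for every locally $U^-$-finite module $N'$;
\item for $r\le2$, the module $H^r(C)$ is a direct sum of integrable simple highest weight modules.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a reduced word $(i_1,\dots,i_n)$ and put $f_t=T_{i_1}\cdots T_{i_{t-1}}(F_{i_t})$. Let $C_0=N$, let $C_t$ be the total complex of $C_{t-1}\to C_{t-1}[f_t^{-1}]$, and let $C=C_n$. The weight of $f_t$ is a negative root, so $f_t$ acts locally nilpotently on $N'$. Lemma \ref{lem:ore} gives (i).

Let $N^r_t$ be $H^r(C_t)$ twisted by $T_{i_1}\cdots T_{i_t}$. The long exact sequence gives
\[
0\to\chi_{i_t}N^{r-1}_{t-1}\to N^r_t\to\kappa_{i_t}N^r_{t-1}\to0 .
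\]
By Lemma \ref{lem:twist} all $N^r_t$ lie in $\cO$, and the following rule holds.
\begin{itemize}
\item[$(*)$] If $N^{r-1}_{t-1}$ is $i_t$-integrable, then $N^r_t$ is $i_t$-integrable, and it is $j$-integrable whenever $N^r_{t-1}$ is.
\end{itemize}
Twisting by the $T_i$ preserves integrable simple highest weight modules. So for (ii) it suffices that $N_n^0$, $N_n^1$ and $N_n^2$ be integrable.

If $W$ is infinite, the cube of a Coxeter word is reduced \cite{Sp}, and we take this word. By $(*)$ and induction on $r$, the module $N^r_t$ is integrable for $t\ge(r+1)|I|$.

If $W$ is finite, we take a word for the longest element $w_0$. Then all $H^r(C)$ are locally $U^-$-finite, since their twists lie in $\cO$. Property (i) extends to bounded complexes $N'$ with locally $U^-$-finite cohomology. It therefore determines $C$ up to isomorphism in the derived category, and $N^r_n$ does not depend on the word.

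Fix $j$ and a neighbour $k$ of $j$, and write $w_0=u\,s_js_ks_j$, so that $\ell(u)=\ell(w_0)-3$. Every letter occurs in a reduced word for $u$. Indeed, in rank at least $3$ the element $u$ sends the highest root to a negative root, and in type $G_2$ it has length $3$. Apply $(*)$ to this word. The module $N^0_t$ is integrable for $t\ge n-3$. Hence $N^1_t$ is $j$-integrable for $t\ge n-2$, and so $N^2_n$ is $j$-integrable. As $j$ was arbitrary, (ii) follows.
\end{proof}

\subsection{Reduction to finite-dimensional modules}

The following lemma is a version of the reflection argument in Demazure's proof of Bott's theorem \cite{De}.

\begin{lemma}\label{lem:bott}
If $\lambda(h_j)$ and $\mu(h_j)+1$ are nonnegative integers, then $H^r(L(\lambda),\mu)\cong H^{r+1}(L(\lambda),s_j\cdot\mu)$ for all $r\in\mathbb Z$.
\end{lemma}

\begin{proof}
Put $L=L(\lambda)^\omega$, so that $H^r(L(\lambda),\mu)=\Ext^r(M(\mu),L)$. The simple lowest weight module $L$ is $j$-integrable. By comparison of characters, it is isomorphic to $L^\vee$ and to its twist by $T_j$. Lemma \ref{lem:ore} for $f=-E_j$ gives
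\[
\Ext^*(M(\mu)[F_j^{-1}],L)\cong\Ext^*(L,M(\mu)[F_j^{-1}]^\vee)=0 .
\]
Hence $\Ext^r(M(\mu),L)\cong\Ext^{r+1}(\chi_jM(\mu),L)$. Now apply Lemma \ref{lem:twist}(c).
\end{proof}

\begin{lemma}\label{lem:integrable}
Let $V=L(\lambda_0)$ be integrable. If $\dim V=\infty$, then $H^*(V,\mu)=0$ for all $\mu$. If $V$ is finite-dimensional with lowest weight $-\mu_0$, then $H^p(V,\mu)$ is one-dimensional for $\mu=y\cdot\mu_0$ with $\ell(y)=p$, and zero otherwise.
\end{lemma}

\begin{proof}
In the second case $H^p(V,\mu)=\Ext^p(M(\mu),L(\mu_0))=\Ext^p(L(\mu_0),\nabla(\mu))$, and \eqref{eq:kostant} applies.

In the first case $\g$ is not of finite type. Suppose that $H^p(V,\mu)\ne0$ for some $\mu$, with $p$ minimal. By \eqref{eq:cochains} we have $y\cdot0=\nu+\mu$ for a weight $\nu$ of $V$ and some $y$ of length $p$. So $\mu$ is integral, and it is dominant by Lemma \ref{lem:bott} and minimality. The $W$-orbit of $\nu+\mu$ is therefore bounded above by $\lambda_0+\mu$. It contains $y^{-1}(y\cdot0)=-(y^{-1}\cdot0)\in Q^+$. A maximal element $\xi$ of the orbit above this one is dominant and lies in $Q^+$. By \cite[Theorem 4.3]{Kac}, $\xi$ vanishes on all $h_i$. Thus $y\cdot0=\xi\in Q^+$, which forces $p=0$. But then $V$ is generated by a vector killed by all $F_i$, so $V$ is finite-dimensional, a contradiction.
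\end{proof}

\begin{proposition}\label{prop:key}
Let $N\in\cO$ and $k\le2$, and suppose that $H^k(N,\mu)\neq0$. Then $\mu=y\cdot\mu_0$, where $y\in W$ and $-\mu_0$ is the lowest weight of a finite-dimensional simple module $V$. Moreover $\Ext^r(V,N)\neq0$ for some $r\le k-\ell(y)$. If the least such $r$ equals $k-\ell(y)$, then $\dim H^k(N,\mu)\le\dim\Ext^r(V,N)$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:complex} gives a spectral sequence $H^p(H^r(C),\mu)\Rightarrow H^{p+r}(N,\mu)$. By Lemma \ref{lem:integrable}, $\mu$ has the stated form. The weight $\mu$ determines $y$ and $V$, and $\dim H^k(N,\mu)$ is at most the multiplicity of $V$ in $H^{k-\ell(y)}(C)$.

Let $V'\not\cong V$ be an integrable simple highest weight module. By Theorem \ref{thm:bgg}, $V$ has a resolution by the modules $M(w\cdot\mu_0)^\omega$. Lemma \ref{lem:integrable} then shows that $\Ext^*(V,V')=0$, and the same holds for direct sums of such $V'$. Let $r_0$ be minimal such that $V$ occurs in $H^{r_0}(C)$. The spectral sequence $\Ext^p(V,H^r(C))\Rightarrow\Ext^{p+r}(V,N)$ now gives $\Ext^r(V,N)=0$ for $r<r_0$, and $\Ext^{r_0}(V,N)=\Hom(V,H^{r_0}(C))$.
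\end{proof}

\section{Uniqueness of the quantum Serre relations}\label{sec:rigid}

\subsection{Separating the black nodes}

The \emph{$E$-degree} counts the factors $E_j$. It filters $\cA$, with associated graded algebra
\[
\bA=\cF/\bar\cI=(U^-\otimes\MX)\rtimes Q^\Theta ,
\]
in which all $E_j$ commute with all $F_i$. The ideal $\bar\cI$ is generated by the leading terms of the elements of $\sR$. Cocycles and $\HH^k$ are defined for $\bA$ as for $\cA$. Besides the weight $\gamma$, they carry two further gradings: the weight $\zeta\in Q_X$ in the factor $\MX$, and the $K$-degree $\beta\in Q^\Theta$.

\begin{proposition}\label{prop:labels}
Let $k\le2$, and suppose that the component $(\gamma,\zeta,\beta)$ of $\HH^k(\bA)$ is nonzero. Put
\[
\lambda=\tfrac12(\zeta+\beta-\gamma),\qquad\mu=\tfrac12(\zeta-\beta-\gamma).
\]
\begin{enumerate}[(a)]
\item There is a finite-dimensional simple module, with highest weight $\lambda_0$ and lowest weight $-\mu_0$, such that $\tau\lambda_0-\mu_0\perp Q$ and $\lambda=x\cdot\lambda_0$, $\mu=y\cdot\mu_0$ with $\ell(x)+\ell(y)\le k$.
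\item If the degree is negative, then $k=2$, $x=s_i$ and $y=s_{\tau(i)}$ for a white node $i$, and $\zeta=\lambda-w_X\lambda$. The component is one-dimensional.
\end{enumerate}
\end{proposition}

\begin{proof}
The relative Hochschild complex of $\bA$ in weight $\gamma$ is the Hochschild complex of $U^-\otimes\MX$ with values in $\bA$. By Remark \ref{rem:resolution} the K\"unneth formula applies, and the component equals
\[
\bigoplus_{a+b=k}\HH^a(U^-,U^-K_\beta)_{\gamma-\zeta}\otimes\HH^b(\MX,\MX K_\beta)_\zeta .
\]
Take a nonzero summand. Its first factor is $H^a(\nabla(\lambda),\mu)$ by Lemma \ref{lem:nabla}. Proposition \ref{prop:key} and \eqref{eq:kostant} give $\lambda_0,\mu_0,x,y$ with $\ell(x)+\ell(y)\le a$. They also show that this factor is one-dimensional if equality holds.

Apply $\omega$ and Lemma \ref{lem:nabla} to the second factor. It becomes $\Ext^b(M_X(\mu')^\omega,\nabla_X(\lambda'))$, formed for the subdiagram $X$, where $\lambda'=\frac12(\zeta-\beta)$ and $\mu'=\frac12(\zeta+\beta)$. The two modules must have the same central character for $U_q(\g_X)$. By the Harish-Chandra theorem \cite[Chapter 6]{Ja}, there is $u\in W_X$ such that $-w_X\mu'$ and $u\cdot\lambda'$ agree on all $h_j$ with $j\in X$. Their difference lies in $\frac12Q_X$, so
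\begin{equation}\label{eq:central}
-w_X\mu'=u\cdot\lambda'.
\end{equation}
We have $\lambda=\mu'-\gamma/2$ and $\mu=\lambda'-\gamma/2$. Since $\Theta\mu'=\mu'$, the left side of \eqref{eq:central} is $\tau\mu'$. Since $\gamma\perp Q^\Theta$, the group $W_X$ fixes $\gamma$, and $\gamma-\tau\gamma=\gamma+\Theta\gamma$ is orthogonal to $Q$. Hence $\tau\lambda-u\cdot\mu\perp Q$. As $\lambda_0$ and $\mu_0$ are dominant, this gives $\tau x\tau=uy$ and $\tau\lambda_0-\mu_0\perp Q$, which proves (a).

In particular $x\in W_X$ if and only if $y\in W_X$. In that case the degree $\hw(\lambda+\mu)$ equals $\hw(\lambda_0+\mu_0)$, which is nonnegative since $\lambda_0+\mu_0\in Q^+$. In negative degree, $x$ and $y$ are therefore white simple reflections. So $a=2$, $b=0$ and $u=1$, and \eqref{eq:central} gives $\zeta=\mu'-w_X\mu'=\lambda-w_X\lambda$. Finally, a nonzero map $M_X(\mu')^\omega\to\nabla_X(\lambda')$ has finite-dimensional image, which must be the simple socle. So the second factor is one-dimensional as well.
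\end{proof}

In (b), the pair $(i,\lambda_0)$ determines $\lambda$, $\mu$ and $\zeta$, and hence the component. We call it the \emph{label} of the component.

The \emph{order} of a nonzero cocycle of $\cA$ is the largest amount by which it raises the $E$-degree of an element of $\sR$. The argument of Lemma \ref{lem:compare} shows that the terms of this order define a nonzero cocycle $\bar\phi$ of $\bA$, the \emph{leading term} of $\phi$. Leading terms of derivations $\cF\to\cA$ are defined in the same way, using the generators.

\begin{corollary}\label{cor:leading}
The algebra $\cA$ has no nonzero derivation of negative degree. Suppose that the leading terms of a family of homogeneous cocycles of $\cA$ give a basis of $\HH^2(\bA)$ in negative degrees. Then this family is a basis of a complement to the coboundaries in negative degrees.
\end{corollary}

\begin{proof}
Let $D:\cF\to\cA$ be a nonzero derivation of negative degree. Proposition \ref{prop:labels}(b) with $k=1$ shows that $\bar D$ does not vanish on $\bar\cI$. So $D|_\cI$ is nonzero, and its leading term is a coboundary. This proves the first claim, and the independence of the family modulo coboundaries. Given a homogeneous cocycle of negative degree, we can lower its order by subtracting a coboundary and a combination of members of the family. Orders are bounded below, so the process terminates.
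\end{proof}

\subsection{The possible labels}

Call $(X,\tau)$ \emph{exceptional} in the following cases, with Bourbaki's numbering, up to diagram automorphisms, and with $D_3=A_3$:
\begin{description}
\item[$\mathfrak{su}(1,n)$] type $A_n$, $n\ge3$, with $I_\circ=\{1,n\}$;
\item[$\mathfrak{so}(1,2n-1)$] type $D_n$, $n\ge3$, with $I_\circ=\{1\}$;
\item[$\mathfrak{so}(1,2n)$] type $B_n$, $n\ge3$, with $I_\circ=\{1\}$.
\end{description}
In finite type, Proposition \ref{prop:labels} gives $\mu=\tau\lambda$ for every label. So the degree of the component is $2\hw(s_i\lambda_0)-2$, and the dominant integral weight $\lambda_0$ satisfies
\begin{equation}\label{eq:label}
2\lambda_0\in Q,\qquad\tau\lambda_0=-w_0\lambda_0,\qquad\hw(s_i\lambda_0)<1 .
\end{equation}

\begin{lemma}\label{lem:finite}
If $\g$ is of finite type and $(X,\tau)$ is not exceptional, then \eqref{eq:label} implies $\lambda_0=0$.
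\end{lemma}

\begin{proof}
Write the fundamental weights as $\varpi_k=\sum_lp_{kl}\alpha_l$, where all $p_{kl}>0$, and put $n_k=\hw\varpi_k$. Then $\hw(s_i\varpi_k)=n_k-\delta_{ik}$. It therefore suffices that $n_k\ge1$ for all $k$ and $n_k\ge2$ for white $k$. The admissible pairs are the Satake diagrams listed in \cite{Ar}, and we check the types in turn.
\begin{itemize}
\item In types $B_n,C_n$ with $n\ge3$ and $D_n$ with $n\ge4$, node $2$ is white. One has $p_{k2}\ge1$, $p_{kk}\ge1$ and $p_{22}=2$.
\item In types $E_8$, $F_4$ and $G_2$, one has $p_{kl}\ge1$ and $p_{kk}\ge2$.
\item In type $E_7$, node $6$ is white and $p_{k6}\ge2$. In type $E_6$, nodes $1$ and $6$ are white and $p_{k1}+p_{k6}\ge2$.
\item In type $A_n$ with $n\ge4$, nodes $2$ and $n-1$ are white and contribute $\min(k,2,n+1-k)$ to $n_k$. Nodes $1$ and $n$ have the same colour, and together contribute $1$ if they are white.
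\end{itemize}
There remains type $A_3$ with $X=\emptyset$, where $(n_k)=(\frac32,2,\frac32)$. Here the inequality in \eqref{eq:label} leaves only $\lambda_0\in\{0,\varpi_1,\varpi_3\}$, and $2\varpi_1,2\varpi_3\notin Q$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\g$ be indecomposable, symmetrizable and not of type $A_1$, $A_2$ or $B_2$, and let $(X,\tau)$ be an admissible pair which is not exceptional. Then $\bc\mapsto\cB_\bc$ is a bijection from $\T_0^{I_\circ}$ onto the set of isomorphism classes of deformations of $\cA$.

More precisely, let $\cB$ be any filtered algebra with $\gr\cB=\cA$. There are unique lifts $B_i\in\cB_1$ of the white $F_i$, and a unique $\bc$, such that with $B_j=F_j$ for $j\in X$ one has
\[
K_\beta B_i=q^{-(\beta,\alpha_i)}B_iK_\beta,\qquad[E_j,B_i]=\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}},\qquad F_{ik}(B_i,B_k)=C_{ik}(\bc)
\]
for $\beta\in Q^\Theta$, $j\in X$ and $i\ne k\in I$. Together with the relations of $\cH$, these are defining relations for $\cB$.
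\end{theorem}

\begin{proof}
Every label has $\lambda_0\perp Q$ and $\mu_0=-\lambda_0$. In finite type this is Lemma \ref{lem:finite}. Otherwise it holds because finite-dimensional simple modules are one-dimensional. The component with label $(i,\lambda_0)$ thus has
\[
\gamma\in\alpha_i+\alpha_{\tau(i)}+Q_X,\qquad\beta=\alpha_{\tau(i)}-\alpha_i+2\lambda_0,\qquad2\lambda_0\in Q^\Theta\cap Q_0 .
\]

The cocycle $\phi_i$ is homogeneous, of weight $\alpha_{\tau(i)}+w_X\alpha_i$. It is nonzero for $\tau(i)\neq i$ by Theorem \ref{thm:shape}(b). For $\tau(i)=i$, choose $j$ with $a_{ij}<0$. In $U^-\otimes\MX\otimes\T$, the part of $\phi_i(S_{ij})$ which contains $F_j$ is $\sum\rho_{m,m',t}F_i^mF_jF_i^{m'}\cZ_i$. This is nonzero by Theorem \ref{thm:shape}(c), since the monomials $F_i^mF_jF_i^{m'}$ with $m+m'<1-a_{ij}$ are independent.

There are no coboundaries in degree $-2$, so every homogeneous component of $\bar\phi_i$ has a label $(k,\lambda_0)$. The weight gives $k\in\{i,\tau(i)\}$. If $\tau(i)=i$, the $K$-degree lies in $Q_X$, and $\lambda_0=0$ because $Q_X\cap Q_0=0$. If $\tau(i)\ne i$, the $K$-degree is $\alpha_{\tau(i)}-\alpha_i$. This has positive norm, which rules out $k=\tau(i)$, and again $\lambda_0=0$. So $\bar\phi_i$ spans the component with label $(i,0)$.

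For $\chi\in Q^\Theta\cap Q_0$ it follows that $K_\chi\bar\phi_i$ spans the component with label $(i,\chi/2)$. These exhaust all labels. By Corollary \ref{cor:leading}, conditions (i) and (ii) of Proposition \ref{prop:criterion} hold for $\Phi=\bigoplus_i\T_0\phi_i$. Condition (iii) holds by Theorem \ref{thm:shape} and Proposition \ref{prop:flat}.
\end{proof}

\section{Additional relations for $\mathfrak{so}(1,N)$ and $\mathfrak{su}(1,N)$}\label{sec:exc}

From now on $(X,\tau)$ is exceptional. All elements of $\sR$ then have degree at most $2$. One has $\hw\varpi_k=\frac12$ for spin nodes and $\hw\varpi_k=1$ otherwise. In type $D_n$, exactly one of $\tau$ and $-w_0$ exchanges the two spin nodes. The solutions of \eqref{eq:label} are therefore
\begin{align}
&(i,m\varpi_i)\text{ with }i\in I_\circ,\ m\ge0,\ 2m\varpi_i\in Q,&&\text{of degree }-2,\label{eq:two}\\
&(1,m\varpi_1+\varpi_n)\text{ with }m\ge0,\text{ in type }B_n\text{ only},&&\text{of degree }-1.\label{eq:one}
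\end{align}
The $(-1)$-eigenspace of $\Theta$ is spanned by $\gamma_0=\varpi_1+\varpi_{\tau(1)}$, and $\hw\gamma_0=2$. So every cocycle of degree $-2$ has weight $\gamma_0$. We will show that all the pairs \eqref{eq:two} and \eqref{eq:one} give rise to deformations.

\subsection{Construction of the cocycles}

Suppose that $\mu(h_j)$ is a nonnegative integer for all $j\in X$. Let $V_X^-(\mu)$ be the finite-dimensional simple $P$-module of lowest weight $-\mu$, on which the white $F_i$ act by zero. Theorem \ref{thm:bgg} for $X$ resolves it by modules induced from one-dimensional $U^-U^0$-modules. For any $P$-module $N$ this gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,r}=\bigoplus_{y\in W_X,\ \ell(y)=p}H^r(N,y\cdot\mu)\ \Longrightarrow\ \Ext_P^{p+r}(V_X^-(\mu),N).
\end{equation}

\begin{lemma}\label{lem:rosso}
Let $\lambda\in\frac12Q$ be integral with $\lambda(h_j)\ge0$ for $j\in X$, and suppose that $\gamma=\Theta\lambda-\lambda$ lies in $Q$. Let $Y_\lambda\subset\cA[\gamma]^{\ad}$ be the submodule generated by $K_{\lambda+\Theta\lambda}$. Then
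\[
\Ext^*_P(\F,Y_\lambda)\cong\Ext^*_P(V_X^-(\tau\lambda),L(\lambda)).
\]
The elements of $Y_\lambda$ have $E$-degree at most $\hgt(\lambda-w_X\lambda)$. For fixed $\gamma$ the sum of the $Y_\lambda$ is direct.
\end{lemma}

\begin{proof}
Rosso's invariant form \cite[6.20, 6.21]{Ja} embeds $U$ in $U^*$, equivariantly for the usual adjoint action $x_{(1)}yS(x_{(2)})$. It sends $K_{-2\lambda}$ to the diagonal matrix coefficient of the highest weight vector $v$ of $L(\lambda)$. By the density theorem, matrix coefficients embed $\bigoplus_\lambda L(\lambda)\otimes L(\lambda)^\omega$ in $U^*$. Conjugation by $\omega$ turns the usual adjoint action into the action $\ad$ of Lemma \ref{lem:adjoint}. Hence $\ad(U)K_{2\lambda}$ embeds in $L(\lambda)\otimes L(\lambda)^\omega$ with $K_{2\lambda}\mapsto v\otimes v^-$, where $v^-$ is the lowest weight vector. The sum of these submodules of $U$ is direct.

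Put $N=\MX v^-=V_X^-(\lambda)$. Applying first $U^-$ and then $\MX$ to $v\otimes v^-$ gives $\ad(P)K_{2\lambda}\cong L(\lambda)\otimes N$. Multiplication by $K_\gamma$ identifies this module with $Y_\lambda$, up to a shift of weights by $\gamma$. So
\[
\Ext_P^*(\F,Y_\lambda)\cong\Ext_P^*(\F_\gamma,L(\lambda)\otimes N)\cong\Ext_P^*(\F_\gamma\otimes N^*,L(\lambda)),
\]
where $\F_\gamma$ is one-dimensional of weight $\gamma$. The simple module $\F_\gamma\otimes N^*$ has highest weight $\Theta\lambda$, and so it has lowest weight $-\tau\lambda$. Finally, the weights of $\ad(\MX)K_{2\lambda}\cong v\otimes N$ are at most $\lambda-w_X\lambda$, and $\ad(U^-)$ does not raise the $E$-degree.
\end{proof}

\begin{proposition}\label{prop:cocycles}
For each pair in \eqref{eq:two}, put $\lambda=s_i\cdot m\varpi_i$. There is a cocycle $\phi_{i,m}$ of degree $-2$ whose values on $\sR$ lie in $\ad(\cH)K_{\lambda+\Theta\lambda}$, and the $\phi_{i,m}$ form a basis of the cocycles of degree $-2$. Every pair in \eqref{eq:two} is a label, and leading terms of cocycles of $\cA$ span $\HH^2(\bA)$ in degree $-2$.
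\end{proposition}

\begin{proof}
Let $V=L(m\varpi_i)$, with lowest weight $-\mu_0$. Then $\mu=\tau\lambda$ equals $s_{\tau(i)}\cdot\mu_0$, and $\Theta\lambda-\lambda=\gamma_0$. By Theorem \ref{thm:bgg}, $M(m\varpi_i)$ has a quotient $N$ which is a nonsplit extension
\[
0\to L(\lambda)\to N\to V\to0 .
\]
Since $\Hom(V,N)=0$, Proposition \ref{prop:key} gives $H^1(N,\mu)=0$. Since $H^1(V,\mu)\neq0$ by Lemma \ref{lem:integrable}, we conclude that $H^2(L(\lambda),\mu)\neq0$.

As $\hw(\lambda+\mu)=-2$, the terms \eqref{eq:cochains} for $L(\lambda)$ vanish for $k\le1$. Lemma \ref{lem:bott} gives $H^r(L(\lambda),y\cdot\mu)\cong H^{r-\ell(y)}(L(\lambda),\mu)$ for $y\in W_X$. So in \eqref{eq:ss} for $L(\lambda)$ we have $E_1^{p,r}=0$ unless $r\ge p+2$. Thus $E_1^{0,2}$ survives, and $\Ext^2_P(\F,Y_\lambda)\neq0$ by Lemma \ref{lem:rosso}.

Put $Y=\cA[\gamma_0]^{\ad}$. All weights $\nu$ of $Y$ satisfy $\hw\nu\le-2$, so $\Ext^1_P(\F,Y/Y_\lambda)=0$ by \eqref{eq:ss} and \eqref{eq:cochains}. Hence $\Ext^2_P(\F,Y_\lambda)$ embeds in $\HH^2(\cA)_{\gamma_0}$. Let $\phi_{i,m}$ be a nonzero cocycle in the image. There are no coboundaries in this degree, so Lemma \ref{lem:adjoint} and Remark \ref{rem:resolution} show that each $\phi_{i,m}(S_{kl})$ lies in $Y_\lambda\cap\cH=\ad(\cH)K_{\lambda+\Theta\lambda}$. The other elements of $\sR$ have degree $\le1$ and are sent to zero.

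By Lemma \ref{lem:rosso} the $\phi_{i,m}$ are linearly independent, and $\phi_{i,m}$ has order at most $\hgt(\lambda-w_X\lambda)$. Let $n_p$ be the number of pairs in \eqref{eq:two} with $\hgt(\lambda-w_X\lambda)\le p$, which is finite. By Proposition \ref{prop:labels}(b), the cocycles of degree $-2$ and order $\le p$ form a space of dimension at most $n_p$. We have found $n_p$ independent elements in it. So equality holds for all $p$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:z}
In type $B_n$ the algebra $\cA$ has a nonzero central element $z$ of degree $1$. If $\Phi_2$ is the space of cocycles of degree $-2$, then $z\Phi_2\cong\Phi_2$ is a complement to the coboundaries in degree $-1$.
\end{lemma}

\begin{proof}
The lowest weight vector of $L(\varpi_n)$ generates a $P$-submodule $V_X^-(\varpi_n)$. Lemma \ref{lem:rosso} for $\lambda=\varpi_n$ thus gives a nonzero $z\in\HH^0(\cA)$ of weight $-\varpi_1$.

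Apply Proposition \ref{prop:labels}(a) with $k=0$ to the leading term $\bar z$. It gives a dominant weight $\lambda=\mu$ with $\hw\lambda=\frac12$. So $\lambda=\varpi_n$ and $\bar z=z^-\otimes z^+\in U^-\otimes\MX$. Here $z^-$ is the lowest weight vector of $L(\varpi_n)\subset\nabla(\varpi_n)$, and it spans the central elements of $U^-$ of its weight. Hence $\partial_1z^-=0$, and the anti-involution of $U^-$ fixing the $F_i$ preserves $\F z^-$.

Let $\bar\phi$ span the component with label $(1,m\varpi_1)$. Its $K$-degree is $0$. The cocycle $\bar z\bar\phi$ is nonzero, and it has the gradings which belong to $(1,m\varpi_1+\varpi_n)$. By Proposition \ref{prop:cocycles} and Corollary \ref{cor:leading}, it suffices to show that $\bar z\bar\phi$ is not a coboundary.

Suppose that it is the restriction of a homogeneous derivation $D$. Then $g=D(F_1)\in U^-\otimes\MX$ contains no factor $F_1$, and $D$ kills the other generators. Let $a\ge0$ be the number of factors $F_2$ in $g$. We have
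\[
\bar z\,\bar\phi(S_{12})=(gF_1+F_1g)F_2-[2]_{q_1}(gF_2F_1+F_1F_2g)+F_2(gF_1+F_1g).
\]
Applying $\partial_1\otimes1$ gives $0=(1-q_1^{-a-2})(gF_2-q_1F_2g)$. Reversing products in $U^-$ gives in the same way $F_2g=q_1gF_2$. Hence $g=0$, a contradiction.
\end{proof}

\subsection{Vanishing of the obstructions}

\begin{lemma}\label{lem:obstruction}
One has $\HH^3(\cA)_{k\gamma_0}=0$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:adjoint}, and \eqref{eq:ss} with $\mu=0$. The relevant terms \eqref{eq:cochains} are the weight spaces $\cA_{k\gamma_0+w\cdot0-y\cdot0}$ with $y\in W_X$ and $\ell(w)+\ell(y)=3$. Such a space vanishes unless the white coefficients of $-w\cdot0$ are at least those of $k\gamma_0$. In particular we need $\hw(-w\cdot0)\ge4$.

Now $-w\cdot0$ is the sum of the $\ell(w)$ positive roots made negative by $w^{-1}$. All roots have $\hw\le1$, except for the highest root $\gamma_0$ in the case $\mathfrak{su}(1,n)$. If that root occurs, then $w$ involves every simple reflection. The only remaining case is therefore $\mathfrak{su}(1,3)$ with $k=2$, $y=1$ and $w=s_1s_3s_2$.

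In this case $w\cdot0=-2\alpha_1-\alpha_2-2\alpha_3$, and a $3$-cochain is an element $h\in\cH$ of weight $\alpha_2$. The submodules $M(ws_1\cdot0)$ and $M(ws_3\cdot0)$ of $M(w\cdot0)$ are generated by the singular vectors
\[
u_l=[2]_qF_2F_l-[3]_qF_lF_2,\qquad l=3,1 .
\]
So a closed cochain satisfies $\ad(u_l)h=0$ in $\cA[2\gamma_0]^{\ad}$. Suppose that $h\ne0$, and let $F_2^aE_2^{a+1}K_\beta$ be a term of $h$ of maximal $E$-degree. Modulo lower $E$-degree, the action on $U^-E_2^{a+1}K_\beta$ is \eqref{eq:action} with $2\lambda=(a+1)\alpha_2+\beta-2\gamma_0$. Thus $u_l\cdot F_2^a=0$ for this action. Putting $\lambda_l=\lambda(h_l)$, we have $\lambda_1+\lambda_2+\lambda_3=(\lambda,\gamma_0)=-2$.

The algebra generated by $F_2$ and $F_l$ maps onto the two quantum planes $F_2F_l=q^{\pm1}F_lF_2$. By \eqref{eq:action}, the images of $u_l\cdot F_2^a$ are $F_lF_2^{a+1}$ multiplied by
\[
(1-q^{-2\lambda_l})(q^{2a+2-2\lambda_2}-q^{-2})\qquad\text{and}\qquad(1-q^{2a-2\lambda_2})(q^{-2a-4-2\lambda_l}-q^2),
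\]
respectively. Both vanish only if $(\lambda_2,\lambda_l)$ is $(a,0)$ or $(a+2,-a-3)$. This holds for $l=1$ and $l=3$, so $\lambda_1+\lambda_2+\lambda_3$ equals $a$ or $-a-4$. Since $a\ge0$, neither is $-2$. Hence $h=0$.
\end{proof}

For a cocycle $\phi$ in $\Phi_2$, or in $z\Phi_2\oplus\Phi_2$ in type $B_n$, let $\cB_\phi$ be the quotient of $\cF$ by the relations
\begin{equation}\label{eq:new}
r=\tilde\phi(r),\qquad r\in\sR,
\end{equation}
with $\tilde\phi$ as in Proposition \ref{prop:criterion}. By comparison of weights, the only relations which change are $[B_1,B_n]=0$ for $\mathfrak{su}(1,n)$, and $F_{1j}(B_1,F_j)=0$ with $a_{1j}=-1$ in the orthogonal cases.

\begin{theorem}\label{thm:exceptional}
Let $(X,\tau)$ be exceptional, and let $\Phi$ be the vector space with basis
\begin{center}
\begin{tabular}{ll}
$\phi_{1,m},\ \phi_{n,m}$, where $m\ge0$ and $n+1$ divides $2m$,& for $\mathfrak{su}(1,n)$,\\
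$\phi_{1,m}$, where $m\ge0$,& for $\mathfrak{so}(1,2n-1)$,\\
$\phi_{1,m},\ z\phi_{1,m}$, where $m\ge0$,& for $\mathfrak{so}(1,2n)$.
\end{tabular}
\end{center}
Then $\cB_\phi$ is a deformation of $\cA$ for every $\phi\in\Phi$. Every deformation of $\cA$ is isomorphic to $\cB_\phi$ for a unique $\phi\in\Phi$, by a unique isomorphism. The algebras $\cB_\bc$ correspond to a subspace of dimension $|I_\circ|\le2$. In particular, the conclusion of Theorem \ref{thm:rigid} fails for every exceptional pair.
\end{theorem}

\begin{proof}
First let $\phi\in\Phi_2$, and represent its class by a normalized Hochschild cocycle $m_1$ relative to $\T$, of weight $\gamma_0$. The obstructions to extending $m_1$ to an associative product
\[
a*b=ab+\sum_{k\ge1}m_k(a,b),
\]
with $m_k$ of weight $k\gamma_0$, lie in the groups $\HH^3(\cA)_{k\gamma_0}$ with $k\ge2$ \cite{Ge}. They vanish by Lemma \ref{lem:obstruction}. The sum is finite for given $a,b$, because $m_k$ lowers the degree by $2k$. So $(\cA,*)$ is a deformation. Its generators satisfy \eqref{eq:new} to first order, and there are no higher terms because $\deg r\le2$. The normal monomials are independent in this quotient of $\cB_\phi$, so $\cB_\phi$ is a deformation.

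Next let $\g$ be of type $B_n$ and $\phi=\phi'+z\phi''$ with $\phi',\phi''\in\Phi_2$. Let $\cB[t]$ be the $\F[t]$-algebra defined by \eqref{eq:new} for $\phi'+t\phi''$. All its specializations at $t\in\F$ are deformations, so the normal monomials form an $\F[t]$-basis. Let $\tilde z\in\cF$ be a homogeneous preimage of $z$. In each specialization $\tilde z$ commutes with $\cH$, and $[\tilde z,B_1]\in\cH$. So $[\tilde z,\cdot\,]$ induces a derivation of $\cA$ of degree $-1$, which vanishes by Corollary \ref{cor:leading}. Thus $\tilde z$ is central in every specialization, and hence in $\cB[t]$.

Filter $\cB[t]$ with $\deg t=2$. The central element $t-\tilde z$ has leading term $t$, which is not a zero divisor in $\gr\cB[t]$. Therefore
\[
\gr\big(\cB[t]/(t-\tilde z)\big)=(\gr\cB[t])/(t)=\cA .
\]
The algebra $\cB[t]/(t-\tilde z)$ is a quotient of $\cB_\phi$ in which the normal monomials are independent. So $\cB_\phi$ is again a deformation.

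This proves condition (iii) of Proposition \ref{prop:criterion}. Conditions (i) and (ii) follow from Corollary \ref{cor:leading}, the list \eqref{eq:two}--\eqref{eq:one}, Proposition \ref{prop:cocycles} and Lemma \ref{lem:z}. Finally, $\cB_\bc=\cB_\phi$ for $\phi=\sum c_i\phi_i$, and the $\phi_i$ are linearly independent by Theorem \ref{thm:shape}.
\end{proof}

\end{document}
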